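\documentclass[fleqn,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\theoremstyle{definition}
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\K}{\mathcal K}
\newcommand{\N}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator*{\Res}{Res}

\title{Hereditary discretization of recursion operators for all odd
reductions of the BKP and CKP hierarchies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct hereditary lattice recursion operators from pencils of difference
operators. For every $N=2r+1\ge3$, the $N$-reductions of the BKP and CKP
hierarchies, which include the Sawada--Kotera, Kaup--Kupershmidt and Ramani
hierarchies, are discretized by a local lattice hierarchy with $r$ fields. Its
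recursion operator is a hereditary strong symmetry and agrees with the continuous
one up to $O(h^2)$. Every continuous flow is, to the same order, a combination of
local lattice flows. We also treat the Gelfand--Dickey hierarchies, and confirm
that the discrete AKNS and KdV operators of Hu, Yu and Zhang are strong symmetries.
\end{abstract}

\section{Introduction}

This paper concerns discretizations of a recursion operator that keep the
algebraic properties for which the operator is used. There are two such
properties \cite{Fu}. An operator $R$ is a \emph{strong symmetry} of a flow $K$ if
$[K,R\xi]=R[K,\xi]$ for all vector fields $\xi$. It is \emph{hereditary} if
\begin{equation}\label{nij}
[R\xi,R\eta]-R[R\xi,\eta]-R[\xi,R\eta]+R^2[\xi,\eta]=0
\end{equation}
for all $\xi,\eta$. Together they imply that the flows $R^jK$ commute.

Hu, Yu and Zhang \cite{HYZ} used bilinear B\"acklund transformations to obtain
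discrete operators that tend to the AKNS and KdV recursion operators as the
step $h$ tends to zero. They left open whether these operators are strong
symmetries, and they named the Boussinesq, Sawada--Kotera and Ramani hierarchies
as the next cases to be treated.

Several parts of this programme have been studied by other methods. A discrete
AKNS hierarchy with a hereditary operator is given in \cite{MRT,CDZ}. Difference
versions of the Gelfand--Dickey hierarchies, with a bi-Hamiltonian structure, are
due to Frenkel \cite{Fr}; see \cite{BCRR,QZ} for rational Lax operators. For the
Sawada--Kotera and Kaup--Kupershmidt equations there are scalar lattices
\cite{TH,AP,Ad,GY,MNW}. Hereditary operators for two of them were found by
Carpentier, Mikhailov and Wang \cite{CMW} and by Peroni and Wang \cite{PW}, with
the hereditary property checked by computer algebra. The continuous limits of
these scalar lattices all belong to Lax operators of order three, and were
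computed for individual flows. We know of no discrete recursion operator for the
Ramani hierarchy, whose Lax operator has order five, or for any higher odd
reduction of BKP or CKP.

Our main result, Proposition \ref{main}, treats all these reductions at once. It
gives a lattice with as many fields as the continuous hierarchy, infinitely many
commuting local flows, and a hereditary recursion operator. The operator and all
the continuous flows are recovered with an error of second order. For $N=3$ the
first flow is the equation studied in \cite{Ad,GY}. For $N\ge5$ the lattices
themselves appear to be new. We also answer the question of \cite{HYZ}; its two
operators turn out to be simple functions of known ones.

We work with a Lax pencil $F+\mu G$ in place of a bilinear form. Such pencils occur
in \cite{AP,BCRR,Iz}, and the passage from a scaling parameter $\mu$ to the
continuous spectral parameter occurs in \cite{KS}. Defining a recursion operator
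through multiplication by the spectral parameter is the method of G\"urses, Karasu
and Sokolov \cite{GKS}. Deducing the hereditary property from a uniqueness
statement for the Lax equation is also a known idea; see \cite{ZC}.

Section 2 sets up the general procedure. Section 3 applies it to each hierarchy
in turn, and Section 4 discusses what remains open.

\section{Recursion operator and Lax pencil}

\subsection{Continuous hierarchies}

Let $\p=\p_x$, and define operators $\langle u\rangle_l=u\p^l+\cdots$ by
$e^{t\p/2}ue^{t\p/2}=\sum_l t^l\langle u\rangle_l/l!$. We consider
\begin{equation}\label{ABC}
\text{(A) }L=\p^N+\sum_{k=0}^{N-2}u_k\p^k,\quad
\text{(B) }L=\p^N+\sum_{k=0}^{r-1}\langle u_k\rangle_{2k}\,\p,\quad
\text{(C) }L=\p^N+\sum_{k=0}^{r-1}\langle u_k\rangle_{2k+1}.
\end{equation}
Case (A) is the Gelfand--Dickey hierarchy. In (B) and (C) we have $N=2r+1$, and
these are the $N$-reductions of BKP ($L^*=-\p L\p^{-1}$) and CKP ($L^*=-L$). The
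flows $u_{t_s}$ are given by $L_{t_s}=[(L^{s/N})_+,L]$, with $s$ odd in (B) and (C).
A prime denotes the Fr\'echet derivative. Following \cite{GKS}, the recursion
operator $\cR$ is defined by
\begin{equation}\label{gks}
L'[\cR\xi]=L'[\xi]L^m+[V,L],
\end{equation}
where $V$ is a differential operator, $m=1$ in (A), and $m=2$ in (B) and (C).

Let $\K$ be the field of rational functions of the $u_k$ and their derivatives.
The coefficients of $V$ lie in the space $\N$ of expressions $\sum_kP_k\xi_k$, with
$P_k\in\K((\p^{-1}))$ and indeterminates $\xi_k$. Note that $\p$ is injective on
$\N$, and that
\begin{equation}\label{lead}
[v\p^l+\cdots,L]=-Nv_x\p^{N+l-1}+\cdots .
\end{equation}

Suppose that $L'[\eta]=Y(L-\lambda)-(L-\lambda)X$ with $X,Y\in\N[\p,\lambda]$ and
$\eta$ free of $\lambda$. Write $X=Z(L-\lambda)+V$ with $V$ free of $\lambda$, and
put $\tilde V=Y-(L-\lambda)Z$. Then
$L'[\eta]=(\tilde V-V)(L-\lambda)+[V,L]$, and comparing powers of $\lambda$ gives
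$\tilde V=V$. Since $L'[\eta]$ has order at most $N-2$, (\ref{lead}) gives $V=0$.
The same division by $L-\lambda$, applied also to $\lambda^mL'[\xi]$, rewrites
(\ref{gks}). We obtain the following.

\begin{prop}\label{uniq}
If $L'[\eta]=Y(L-\lambda)-(L-\lambda)X$, then $\eta=0$, $X=Z(L-\lambda)$ and
$Y=(L-\lambda)Z$ for some $Z$. Relation (\ref{gks}) determines $\cR$ uniquely and
is equivalent to
\begin{equation}\label{gks2}
L'[\cR\xi]=\lambda^mL'[\xi]+Y(L-\lambda)-(L-\lambda)X .
\end{equation}
\end{prop}

\subsection{Difference pencils}

Let $E$ be the shift $n\mapsto n+1$ and $\D$ the ring of finite sums $\sum f_kE^k$
whose coefficients are complex sequences on $\mathbb Z$. The adjoint is
$(fE^k)^*=E^{-k}f$. The \emph{support} of an operator is the set of powers of $E$
in it, and its \emph{order} is the highest one. A sequence is \emph{left-finite}
if it vanishes for $n\ll0$, and $\D_0\subset\D$ is the ideal of operators with
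left-finite coefficients. An operator is \emph{proper} if its highest and lowest
coefficients vanish nowhere. A proper operator is bijective on left-finite
sequences, and its inverse is its expansion in powers of $E^{-1}$.

The lattice fields are sequences equal to fixed constants, the \emph{vacuum}, for
$n\ll0$. Tangent vectors are left-finite. All maps constructed below have the
following property: if the arguments are at the vacuum (or zero) for $n<n_0$,
then each entry of the value is rational in finitely many entries of the
arguments, and the entries far enough to the left do not depend on them.
Derivatives and brackets are thus computed entry by entry. A function is
\emph{local} if it is rational in finitely many shifts of the fields. A
\emph{rational operator} is a matrix over the skew field of fractions of the
difference operators with local coefficients \cite{CMW}.

A \emph{pencil} is an operator depending on the fields,
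\[
M=F+\mu G,\qquad F=\sum_{k=1}^{p_+}f_kE^k,\qquad G=\sum_{k=-p_-}^{0}g_kE^k,
\]
with $F$ and $G$ proper. We write $Z\equiv0$ if $Z=YM-MX$ for some
$X,Y\in\D_0[\mu^{\pm1}]$. We say that $Z=Z_0+\mu Z_1$ has the \emph{shape of $M$}
if $Z_0$ is supported in $[1,p_+]$ and $Z_1$ in $[-p_-,0]$.

First let $P,Q$ be proper, with $Q$ supported in $[0,d]$ (a power of $E$ is
immaterial). By division, every $X\in\D_0$ equals $ZQ+X_0$ with $Z,X_0\in\D_0$ and
$X_0$ supported in $[0,d-1]$. A solution of $Q\psi=0$ takes arbitrary values at $d$
consecutive sites. Hence the operators $X_0$ correspond bijectively to the linear
maps from $\ker Q$ to left-finite sequences. Given $T\in\D_0$, define $X_0$ by
$X_0\psi=P^{-1}T\psi$ for $\psi\in\ker Q$. Then $T-PX_0\in\D_0Q$. Similarly, if
$PX=YQ$, then $X\psi$ is a left-finite element of $\ker P$, so $X_0=0$.

If $P,Q$ have local coefficients, then $X_0$ depends on $T$ through a rational
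operator. Indeed, the map from $X_0$ to the remainder of $PX_0$ is a square matrix
of difference operators. We have just inverted it by a series in $E^{-1}$ with
local coefficients, and a matrix that is invertible over this larger skew field
is invertible over the smaller one.

Next let $Z=YM-MX$ have the shape of $M$. If the highest power of $\mu$ in
$(X,Y)$ is $\mu^i$ with $i\ge1$, then $Y_iG=GX_i$, so $X_i=TG$ and $Y_i=GT$.
Subtracting $\mu^{i-1}(TM,MT)$ from $(X,Y)$ lowers $i$ and leaves $Z$ unchanged.
Negative powers of $\mu$ are removed in the same way with $F$. So we may assume
that $X,Y$ are free of $\mu$. Let $\alpha E^k$, $\tilde\alpha E^k$ be their highest
terms. The highest coefficients of $YF-FX$ and $YG-GX$ are
\begin{equation}\label{top}
\tilde\alpha(n)f_{p_+}(n+k)-f_{p_+}(n)\alpha(n+p_+),\qquad
\tilde\alpha(n)g_0(n+k)-g_0(n)\alpha(n).
\end{equation}
If these two sequences are prescribed, eliminating $\tilde\alpha$ expresses
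$\alpha(n+p_+)$ through $\alpha(n)$. So there is exactly one left-finite solution.
For $k>0$ both sequences vanish, hence $\alpha=\tilde\alpha=0$. The lowest
coefficients treat $k<0$ in the same way.

Conversely, take any $Z\in\D_0[\mu^{\pm1}]$. The first step, with $P=Q=G$ or
$P=Q=F$, removes modulo $\equiv$ all powers of $\mu$ other than $1$ and $\mu$.
Solving (\ref{top}) for decreasing $k>0$, and its analogue for increasing $k<0$,
then removes the superfluous powers of $E$. We summarize.

\begin{prop}\label{div}
(a) If $P,Q$ are proper, then $\D_0=P\D_0+\D_0Q$.

\noindent(b) If $Z\equiv0$ has the shape of $M$, then $Z=\tilde\alpha M-M\alpha$ with
left-finite sequences $\alpha,\tilde\alpha$.

\noindent(c) Every $Z\in\D_0[\mu^{\pm1}]$ is congruent to an operator with the shape
of $M$.

\noindent The solutions in (a) and (c) are given by rational operators.
\end{prop}

\subsection{Hereditary property}

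Let $\varphi$ be a Laurent polynomial in $\mu$. Assume that
\begin{enumerate}
\item[(H1)] $M'[\xi]\equiv0$ only for $\xi=0$;
\item[(H2)] there is a rational operator $R$ with $M'[R\xi]-\varphi M'[\xi]=YM-MX$,
where the coefficients of $X,Y\in\D_0[\mu^{\pm1}]$ are rational operators applied
to $\xi$.
\end{enumerate}
A \emph{Lax flow} is a vector field $K$ with $M'[K]=YM-MX$, where
$X,Y\in\D[\mu^{\pm1}]$ agree for $n\ll0$ with fixed operators $\bar X,\bar Y$ with
constant coefficients. A bar always denotes the vacuum value, which we regard as
a function of $z=E$. Since $K$ is left-finite, $\bar Y=\bar X$.

Regard vector fields as derivations acting trivially on $\mu$. If
$D_iM=Y_iM-MX_i$ for $i=1,2$, then
\[
[D_1,D_2]M=Y_{12}M-MX_{12},\qquad X_{12}=D_1X_2-D_2X_1-[X_1,X_2],
\]
with the same formula for $Y_{12}$. Take each $D_i$ to be either a Lax flow or a
derivation $R\xi-\varphi\xi$. Operators with constant coefficients commute, so
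$X_{12},Y_{12}\in\D_0[\mu^{\pm1}]$ and $[D_1,D_2]M\equiv0$. The three possible
commutators are
\[
[R\xi,R\eta]-\varphi\big([R\xi,\eta]+[\xi,R\eta]\big)+\varphi^2[\xi,\eta],\qquad
[K,R\xi]-\varphi[K,\xi],\qquad [K,\tilde K].
\]
By (H2) we may replace $\varphi$ by $R$, and by (H1) the resulting fields vanish.

Put $\mu(z)=-\bar F(z)/\bar G(z)$, and call $\bar X(z,\mu(z))$ the \emph{symbol} of
the Lax flow. By (H2), $RK$ is a Lax flow, and its symbol is that of $K$
multiplied by $\varphi(\mu(z))$. Suppose that $\bar F,\bar G$ have no common zero
$z\ne0$ and that the symbol of $K$ vanishes. By Gauss's lemma $\bar X=T\bar M$, where
$T$ has constant coefficients. Subtracting $(TM,MT)$ from $(X,Y)$ gives
$M'[K]\equiv0$, so $K=0$. This proves the following.

\begin{prop}\label{her}
Under (H1) and (H2), $R$ is hereditary and is a strong symmetry of every Lax flow.
It maps Lax flows to Lax flows, and all Lax flows commute. If $\bar F,\bar G$ have
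no common zero $z\ne0$, a Lax flow is determined by its symbol.
\end{prop}

\subsection{Standard limit}

In Section 3 the lattice fields are invertible affine expressions in sampled
values of the $u_k(x)$, with $x=nh$. Taylor expansion and $E=e^{h\p}$ map the
difference operators with local coefficients into the skew field
$\K((\p^{-1}))((h))$. This map is injective, because polynomials $u_k$ take
arbitrary values at finitely many points and the $e^{jh\p}$ are linearly
independent. It therefore extends to rational operators. For example
$h(E-1)^{-1}=\p^{-1}+O(h)$ and $(E+1)^{-1}=\frac12+O(h)$. This is the limit used in
\cite{HYZ}, and all $O$-symbols in $h$ refer to this expansion.

Put $\mu=\exp(-h^N\lambda/\gamma)$ with a constant $\gamma\ne0$. Suppose that, after
multiplication by a scalar and on the right by a power of $E$, the pencil and the
multiplier become
\begin{equation}\label{cons}
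\cL=L-\lambda+O(h^d),\qquad \varphi=\lambda^m+O(h^d),\qquad d\ge1 .
\end{equation}
Write $R_h$ for the operator in (H2), expressed in the variables $u_k$. Then
\begin{equation}\label{rel}
\cL'[R_h\xi]=\varphi\cL'[\xi]+Y\cL-\cL X,
\end{equation}
where $X,Y$ are Laurent series in $h$ over $\N[\p,\lambda]$. They may have poles at
$h=0$, and so, a priori, may $R_h$.

Consider any relation $\cL'[\eta]=Y\cL-\cL X+O(h^l)$, and let $h^i$ be the lowest
power in $(\eta,X,Y)$. If $i<l$, Proposition \ref{uniq} applies to the coefficient
of $h^i$. Thus $\eta$ has no $h^i$ term, and subtracting $h^i(Z\cL,\cL Z)$ from
$(X,Y)$ raises $i$ without changing the relation. So we may assume that
$\eta,X,Y$ are all $O(h^l)$.

Applied to (\ref{rel}) with $l=0$, this removes the poles. The $h^0$ term is then
(\ref{gks2}), so $\cR$ exists and is the limit of $R_h$. Now subtract the $h^0$
terms from $R_h\xi,X,Y$ and apply the argument with $l=d$. We obtain:

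\begin{prop}\label{lim}
Under (H2) and (\ref{cons}), $R_h=\cR+O(h^d)$.
\end{prop}

\section{Integrable discretization}

\subsection{Discrete AKNS, KdV and Boussinesq hierarchies}

We begin with the hierarchies for which lattices are already available. In this
subsection a subscript $n$ denotes the site, and $\delta_\pm=E\pm1$.

Let $q_n,r_n$ be the AKNS fields of \cite{HYZ}, and let $\Phi$ be the discrete
operator given there. In the variables $V_n=hr_n$, $U_n=hq_{n+1}$ its four entries
give
\[
1+2ih\Phi=\begin{pmatrix}E-2UV&-V^2\\U^2&E^{-1}\end{pmatrix}
+2\begin{pmatrix}-V\\U\end{pmatrix}\delta_-^{-1}\begin{pmatrix}U&V\end{pmatrix}.
\]
Up to sign this is the Merola--Ragnisco--Tu operator, which is known to be
hereditary \cite{MRT,CDZ}. It is invariant under the scaling flow $(V,-U)^T$, and
the $x$-flow of \cite{HYZ} is $2i\Phi(V,-U)^T$. Hence $\Phi$ is a strong symmetry of
the $x$-flow and of all flows generated from it.

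For case (A) take Frenkel's operator \cite{Fr} in the form
\begin{equation}\label{gd}
M=\delta_-^N+\sum_{k=0}^{N-2}h^{N-k}u_k\delta_-^kE+\gamma(\mu-1),\qquad\gamma=(-1)^N,
\end{equation}
on the set where the coefficient of $E$ vanishes nowhere. Here $G=\gamma$, and
$M'[\xi]$ runs through all operators in $\D_0$ supported in $[1,N-1]$. The extreme
coefficients of $\tilde\alpha M-M\alpha$ are $\tilde\alpha-E^N\alpha$ and
$\gamma\mu(\tilde\alpha-\alpha)$, and $E^N-1$ is bijective. So Proposition
\ref{div}(b),(c) gives (H1) and (H2) for every $\varphi$. Let $R$ correspond to
$\varphi=\mu$. Since $h^{-N}M=L-\lambda+O(h)$, Propositions \ref{her} and \ref{lim}
apply to $R_h=\gamma h^{-N}(1-R)$. Frenkel's flows
$M_t=[((F+G)^{s/N})_{\ge0},M]$ are Lax flows. The case $N=3$ is the Boussinesq
hierarchy.

For $N=2$ write $F=E^2-\sigma E$ and $\sigma_n=2-\frac h2(v_{n+2}-v_n)$. A variation
$\xi$ of $v$ changes $M$ by $\frac h2\eta E$, where $\eta=(E^2-1)\xi$. We have
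$\mu\eta E\equiv-\eta EF$. With $\zeta=\delta_+^{-1}(\sigma_n\xi_{n+1})$, comparing the
coefficients of $E^3,E^2,E$ gives
$\eta EF+[\xi E-\zeta,F]=-\sigma(\delta_-\zeta)E$. Therefore, in the variable $v$,
\begin{equation}\label{kdvR}
R=(E^2-1)^{-1}\sigma\delta_-\delta_+^{-1}\sigma E .
\end{equation}

The KdV system of \cite{HYZ} has a second field $u_n$. It is determined by $v$
through $\delta_+u=2h^{-2}-\frac12g^2$, where $g=2/h-\delta_-v$. Hence
$u_t=\mathsf Bv_t$, and the recursion of \cite{HYZ} reads
$4v_{t_{2j+1}}+(\mathsf A+\mathsf B^2)v_{t_{2j-1}}=0$ with
\[
\mathsf A=2u+\delta_-^{-1}(\delta_+u)\delta_--\delta_+^{-1}(\delta_-u)\delta_-,\qquad
\mathsf B=\delta_+^{-1}g\,\delta_- .
\]
From $\sigma_n=\frac h2(g_n+g_{n+1})$ we get $\mathsf B\xi=2\zeta/h-g\xi$, and then
\begin{align*}
(E^2-1)\mathsf A\xi&=2(u_{n+2}+u_{n+1})\xi_{n+2}-2(u_{n+1}+u_n)\xi_n
=4h^{-2}\eta-g_{n+1}^2\xi_{n+2}+g_n^2\xi_n,\\
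(E^2-1)\mathsf B^2\xi&=g_{n+1}^2\xi_{n+2}-g_n^2\xi_n-4h^{-2}\sigma\delta_-\zeta .
\end{align*}
Adding gives $\mathsf A+\mathsf B^2=4h^{-2}(1-R)$. The initial flow $v_x=u$ is the
Lax flow $hM_x=[E-\frac h2g,M]$. We have shown the following.

\begin{prop}\label{old}
The discrete AKNS operator of \cite{HYZ}, and the discrete KdV operator
$\mathsf A+\mathsf B^2$, are hereditary strong symmetries of the hierarchies that
they generate from the $x$-flow. For every $N\ge2$, the operator $R_h$ of
(\ref{gd}) is a hereditary strong symmetry of all its Lax flows, and
$R_h=\cR+O(h)$.
\end{prop}

In the variable $w=1/\sigma$, the inverse of (\ref{kdvR}) is
$w^2(E-E^{-1})w\delta_+(w\delta_-)^{-1}$. This is the recursion operator of the
modified Volterra chain \cite{CMW2}. So Proposition \ref{old} can also be deduced
from known structures once the identifications above are made.

\subsection{Discrete BKP and CKP hierarchies}

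The pencil (\ref{gd}) has all but one of its terms in $F$, so taking the adjoint
does not preserve its form. For (B) and (C) we divide the terms equally between
$F$ and $G$.

\paragraph{The pencil.}
Let $\eps=1$ in case (B) and $\eps=-1$ in case (C), and put $\delta=E-\eps$. With
$r$ fields $b_1,\dots,b_r$ and a constant $c$, define
\begin{equation}\label{pen}
B=\sum_{j=1}^rb_jE^j,\qquad F=B\delta+cE,\qquad G=\eps B^*\delta-c .
\end{equation}
The supports of $F$ and $G$ are $[1,r+1]$ and $[-r,0]$. They are proper when $b_r$
and $c-\eps b_1$ vanish nowhere. Direct multiplication gives
\begin{equation}\label{sym}
\delta^*F=\eps G^*\delta,\qquad \delta^*G=\eps F^*\delta .
\end{equation}

We choose the vacuum so that
\begin{equation}\label{vac}
\bar F(z)+\bar G(z)=z^{-r}(z-1)^N .
\end{equation}
With $\Delta=z-2+z^{-1}$, this means
$\bar B+\eps\bar B^*=(\Delta^r-c)(z-1)/(z-\eps)$. It is solvable for
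$c=(-1)^r\binom{2r}r$ if $\eps=1$, and for $c=(-4)^r$ if $\eps=-1$. In both cases
$\bar F$ and $\bar G$ are the two halves of the binomial expansion in (\ref{vac}).
Thus $\mu(1/z)=1/\mu(z)$ and
\[
\gamma:=\bar G(1)=(-1)^{r+1}\tbinom{2r}{r}\ne0 .
\]
In particular $\bar F,\bar G$ have no common zero $z\neq0$, and $\mu(z)$ has degree $N$.

\paragraph{The recursion operator.}
A tangent vector $\xi$ gives $\beta=\sum_j\xi_jE^j$ and
$M'[\xi]=(\beta+\eps\mu\beta^*)\delta$.

Suppose that $M'[\xi]\equiv0$. By Proposition \ref{div}(b),
$M'[\xi]=\tilde\alpha M-M\alpha$. Apply this to the sequence $e(n)=\eps^n$, for which
$\delta e=0$, $Fe=\eps ce$ and $Ge=-ce$. We get $F(\alpha e)=\eps c\tilde\alpha e$ and
$G(\alpha e)=-c\tilde\alpha e$, so $(F+\eps G)(\alpha e)=0$. As $F+\eps G$ is proper,
$\alpha=\tilde\alpha=0$. This proves (H1).

Let $\dagger$ be the adjoint combined with $\mu\mapsto\mu^{-1}$, and put
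\[
\Gamma(W)=MW+\eps\mu W^\dagger M^\dagger .
\]
By (\ref{sym}), $\eps\mu M^\dagger\delta=\delta^*M$. Hence
\begin{equation}\label{gam}
\Gamma(W)\delta=M\,(W\delta)+(W^\dagger\delta^*)\,M .
\end{equation}
To prove (H2) for $\varphi=\mu+\mu^{-1}$, it suffices to find $\tilde\beta$ supported
in $[1,r]$ and $W=\mu^{-1}W_1+W_0+\mu W_2\in\D_0[\mu^{\pm1}]$ with
\[
(\mu+\mu^{-1})(\beta+\eps\mu\beta^*)-(\tilde\beta+\eps\mu\tilde\beta^*)=\Gamma(W).
\]
Both sides are fixed by $Z\mapsto\eps\mu Z^\dagger$, which exchanges the powers
$\mu^k$ and $\mu^{1-k}$. So only the coefficients of $\mu^{-1}$ and $\mu^0$ matter:
\begin{align}
\beta&=FW_1+\eps W_2^*G^*,\label{R1}\\
\tilde\beta&=\eps\beta^*-GW_1-\eps W_2^*F^*-(FW_0+\eps W_0^*G^*).\label{R2}
\end{align}
Equation (\ref{R1}) is solved by Proposition \ref{div}(a). For (\ref{R2}) write
$\eps G^*=\sum_{j=0}^r\hat g_jE^j$. A term $\alpha E^k+E^{-k-1}\tilde\alpha$ of $W_0$,
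with $k\ge0$, contributes to $FW_0+\eps W_0^*G^*$ an operator supported in
$[-k,r+k+1]$. Its extreme coefficients are
\[
f_{r+1}(n)\alpha(n+r+1)+\tilde\alpha(n)\hat g_r(n+k+1),\qquad
f_1(n)\tilde\alpha(n-k)+\hat g_0(n-k)\alpha(n-k).
\]
They can be prescribed: the second determines $\tilde\alpha(n)$ from $\alpha(n)$, and
the first then determines $\alpha(n+r+1)$ from $\alpha(n)$. Letting $k$ decrease to
$0$ leaves $\tilde\beta$ supported in $[1,r]$. Every step is rational. Thus (H2)
holds, with $R$ defined by $\tilde\beta=\sum_j(R\xi)_jE^j$.

\paragraph{The local flows.}
We adapt the projection method of \cite{AP}. Expand $\Lambda=-G^{-1}F$ and
$\tilde\Lambda=-FG^{-1}$ in powers of $E^{-1}$; their coefficients are local. For
$j\ge1$ put
\[
\Theta=\Lambda^j\delta^{-1},\qquad\tilde\Theta=\tilde\Lambda^j(\delta^*)^{-1},\qquad
W^{(j)}=\Theta_{\ge0}-(\tilde\Theta_{\ge1})^*,
\]
where the subscripts select powers of $E$. With $W=W^{(j)}$, define $K_j$ by
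\begin{equation}\label{flow}
B_t=-(FW+\eps W^*G^*).
\end{equation}
We check that the right side is supported in $[1,r]$. From $F\Lambda=\tilde\Lambda F$,
$G\Lambda=\tilde\Lambda G$ and (\ref{sym}) we get $F\Theta=\eps\tilde\Theta G^*$ and
$G\Theta=\eps\tilde\Theta F^*$. Therefore
\begin{align*}
FW+\eps W^*G^*&=F(W-\Theta)+\eps(W^*+\tilde\Theta)G^*,\\
GW+\eps W^*F^*&=G(W-\Theta)+\eps(W^*+\tilde\Theta)F^*.
\end{align*}
Since $W-\Theta$ has order at most $-1$ and $W^*+\tilde\Theta$ has order at most $0$,
these two operators have orders at most $r$ and $-1$. The second is $\eps$ times
the adjoint of the first, which proves the claim.

By (\ref{gam}), $M_t=YM-MX$ with $X=W\delta$ and $Y=-W^*\delta^*$. At the vacuum,
$G_t=(\bar Y-\bar X)\bar G$ is supported in $[-r,0]$, so $\bar Y-\bar X$ is a constant.
It vanishes at $z=\eps$, hence $\bar Y=\bar X$. So $K_j$ is left-finite and is a Lax
flow. Its symbol $\chi_j=\bar X$ is a Laurent polynomial. It satisfies
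$\chi_j(1/z)=-\bar Y(z)=-\chi_j(z)$, and $\chi_j=\mu(z)^j+O(1)$ as $z\to\infty$. Thus
\begin{equation}\label{chi}
\chi_j(z)=\pi_j(z)-\pi_j(1/z),\qquad
\pi_j=\text{polynomial part of }\mu(z)^j .
\end{equation}

Put $K_0=0$ and $\chi_0=0$. The Lax flow $RK_j-K_{j+1}-K_{j-1}$ has the symbol
$(\mu+\mu^{-1})\chi_j-\chi_{j+1}-\chi_{j-1}$. This function is $O(z^{r+1})$ at infinity
and is odd under $z\mapsto1/z$. Its other poles are bounded by those of
$\mu+\mu^{-1}$. By Proposition \ref{her}, these flows lie in one finite-dimensional
space, independent of $j$.

\paragraph{The limit of the operator.}
Define constants $\omega_{jk}$, for $1\le j\le r$ and $0\le k\le r-1$, by
\[
\sum_{j=1}^r\omega_{jk}(e^{j\theta}+\eps e^{-j\theta})=
\begin{cases}\theta^{2k}+O(\theta^{2r}),&\eps=1,\\
\frac12\theta^{2k+1}+O(\theta^{2r+1}),&\eps=-1.\end{cases}
\]
This is a Vandermonde system, so $(\omega_{jk})$ exists and is invertible. Set
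\begin{equation}\label{sub}
b_j(n)=\bar b_j+\sum_{k=0}^{r-1}\omega_{jk}h^{2r-2k}u_k(x+jh/2),\qquad x=nh .
\end{equation}
Then $B=\sum_jE^{j/2}\tilde b_jE^{j/2}$, where $\tilde b_j$ is (\ref{sub}) with $u_k$
evaluated at $x$. Put $\hat\delta=E^{1/2}-\eps E^{-1/2}$,
$\mu=\exp(-h^N\lambda/\gamma)$ and
\[
\cL=h^{-N}\mu^{-1/2}ME^{-1/2}
=h^{-N}\big[\mu^{-1/2}(B\hat\delta+cE^{1/2})+\mu^{1/2}(\eps B^*\hat\delta-cE^{-1/2})\big].
\]
Replacing $h$ by $-h$ fixes $\tilde b_j$ and sends $B,\hat\delta,\mu$ to
$B^*,-\eps\hat\delta,\mu^{-1}$. The bracket changes sign, so $\cL$ is even in $h$.

By the definitions of $\omega_{jk}$ and $\langle u\rangle_l$, the operator
$(B-\bar B)+\eps(B-\bar B)^*$ equals
\[
h^{N-1}\Big(\sum_k\langle u_k\rangle_{2k}+O(h^2)\Big)\quad(\eps=1),\qquad
\tfrac12h^{N}\Big(\sum_k\langle u_k\rangle_{2k+1}+O(h^2)\Big)\quad(\eps=-1).
\]
In these two cases $\hat\delta=h\p+O(h^3)$ and $\hat\delta=2+O(h^2)$ respectively. With
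(\ref{vac}) and $(\mu-1)G=-h^N\lambda+O(h^{N+1})$, this gives $\cL=L-\lambda+O(h)$. By
evenness the error is $O(h^2)$. Moreover
$\gamma^2h^{-2N}(\mu+\mu^{-1}-2)=\lambda^2+O(h^2)$. So Proposition \ref{lim} applies
with $m=d=2$ to $R_h=\gamma^2h^{-2N}(R-2)$.

\paragraph{The limit of the flows.}
We first show that the functions $\chi_j(e^\theta)$ span all odd jets at
$\theta=0$ of any given order. Let $\ell$ be a linear functional on such jets that
annihilates them, and extend it by zero on even jets. Then $\ell(1)=0$, so
$\ell(f)=\Res_{z=1}f\,d\varrho$, where $\varrho$ is a polynomial in $(z-1)^{-1}$
without constant term. By (\ref{chi}), $\ell(\pi_j)=0$. The residue theorem and
$d\varrho=O(z^{-2})dz$ then give
\[
\Res_{z=\infty}\mu(z)^j\,d\varrho=0,\qquad j\ge1 .
\]
For large $w$, let $I$ index the $r+1$ roots $z_i(w)$ of $\mu(z)=w$ near infinity,
and put $\varrho_i=\varrho(z_i(w))$. The sum $S=\sum_{i\in I}\varrho_i$ is holomorphic
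and zero at $w=\infty$. The residues above are those of $w^jdS$. Hence $S=0$.

By (\ref{vac}), $\mu$ has ramification indices $r+1,N,r+1$ at $z=0,1,\infty$, with
values $0,1,\infty$. These account for all $2N-2$ critical points. So the monodromy
group is generated by an $(r+1)$-cycle on $I$, around $w=\infty$, and an
$(r+1)$-cycle on a set $J$, around $w=0$. The group is transitive on the $2r+1$
sheets, so $I\cup J$ contains all sheets and $I\cap J$ is a single one. Continuing
$S=0$ along the powers of the second cycle shows that the $\varrho_i$ with $i\in J$
are all equal. The first cycle fixes $J\setminus I\ne\emptyset$, and continuing
along it shows that all $\varrho_i$ are equal. Now $S=0$ gives $\varrho=0$, so $\ell=0$.

Thus for every odd $s$ there are finitely many constants $a_j$ with
\begin{equation}\label{aj}
\sum_ja_j\chi_j(e^\theta)=\theta^s+O(\theta^{s+2}).
\end{equation}
Let $\kappa$ be the flow $\sum a_jK_j$, written in the variables $u_k$. It satisfies
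\begin{equation}\label{kap}
\cL'[\kappa]=Y\cL-\cL X,
\end{equation}
where $X,Y$ are free of $\lambda$, and $X$ now includes conjugation by $E^{1/2}$. Their
coefficients are local and regular at the vacuum. Give $\p$ weight $1$ and $u_k$
weight $2r-2k$. By (\ref{sub}), the coefficients $X_i,Y_i$ of $h^i$ are differential
operators of weight $i$ over the differential polynomials.

Take any nonzero solution $(\kappa,X,Y)$ of (\ref{kap}) of this kind, and let $h^i$ be
its lowest power. Then $L'[\kappa_i]=Y_i(L-\lambda)-(L-\lambda)X_i$. Hence
$Y_i=X_i\ne0$ and $L'[\kappa_i]=[X_i,L]$. By (\ref{lead}) the leading coefficient of
$X_i$ is a constant $a\ne0$, and by homogeneity its order is $i$. The same
reasoning applied to $X_i-a(L^{i/N})_+$ shows that this difference is zero. In
particular $X|_{u=0}=ah^i\p^i+O(h^{i+1})$.

Since $\cL$ is even in $h$, the even and odd parts of our solution satisfy
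(\ref{kap}) separately. We have $X|_{u=0}=\sum a_j\chi_j(e^{h\p})$, which is odd in $h$.
So the even part vanishes. For the odd part, (\ref{aj}) forces $i=s$ and $a=1$.
Thus $\kappa=h^su_{t_s}+O(h^{s+2})$. With Propositions \ref{her} and \ref{lim}, this
proves our main result.

\begin{prop}\label{main}
Let $N=2r+1\ge3$. Consider the $r$-field lattice (\ref{pen}), with $\eps=1$ for the
$N$-reduction of BKP and $\eps=-1$ for the $N$-reduction of CKP.
\begin{enumerate}
\item[(i)] The flows $K_j$ in (\ref{flow}) are local. The rational operator $R$ defined
by (\ref{R1})--(\ref{R2}) is hereditary and is a strong symmetry of each of them. All
flows $R^iK_j$ with $i\ge0$, $j\ge1$ commute.
\item[(ii)] $K_{j+1}=RK_j-K_{j-1}$ modulo a finite-dimensional space of Lax flows that
does not depend on $j$.
\item[(iii)] Under (\ref{sub}), $\ \binom{2r}{r}^2h^{-2N}(R-2)=\cR+O(h^2)$.
\item[(iv)] For every odd $s$ there are constants $a_j$ satisfying (\ref{aj}), and
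under (\ref{sub}) they give $\ h^{-s}\sum_ja_jK_j=u_{t_s}+O(h^2)$.
\end{enumerate}
\end{prop}

The space in (ii) plays the role of the usual constants of integration. The proof
of (iv) also allows a moving frame: $\kappa=hu_x$, $X=Y=h\p$ solves (\ref{kap}), so a
multiple of $\theta$ may be added to the left side of (\ref{aj}).

\subsection{Discrete Sawada--Kotera and Ramani hierarchies}

For the first flow, $W=W^{(1)}$ is supported in $[-r-1,r]$. The identity
$G\Theta=-B-cE\delta^{-1}$ and the support of (\ref{flow}) give the triangular equations
\begin{equation}\label{first}
(GW)_{\ge0}=-(B+c),\qquad (FW)_{\le0}=\eps(B^*+c).
\end{equation}
They determine $W$, and the only divisions are by shifts of $c-\eps b_1$.

Let $r=1$ and $\eps=1$, so that $c=-2$ and $L=\p^3+u_0\p$. In the variable
$v=b_1/(b_1+2)$, equations (\ref{flow}) and (\ref{first}) give
\[
v_{n,t}=v_n(1-v_n)\Big(\frac{1-v_{n+1}^2v_{n+2}}{1-v_{n+1}}
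-\frac{1-v_{n-1}^2v_{n-2}}{1-v_{n-1}}\Big)-v_n^2(v_{n+1}-v_{n-1}).
\]
After $v\mapsto v+1$ and $t\mapsto-t$, this is equation (1) of Garifullin and Yamilov
\cite{GY}, who give its Lax pair. It has a Sawada--Kotera limit at $v=\frac13$ and a
Kaup--Kupershmidt limit at $v=-\frac13$. This double limit persists for every $r$.
Indeed $E\mapsto-E$, $\mu\mapsto-\mu$ and a rescaling identify the pencils (\ref{pen})
for $\eps=\pm1$, so that only their vacua differ. As a check on (iii), solving
(\ref{R1})--(\ref{R2}) at $v=\frac13$ gives, with $\Delta=E-2+E^{-1}$,
\[
4h^{-6}(R-2)=-\frac{4\Delta^3}{27h^6(\Delta+4)}=-\frac{\p^6}{27}+O(h^2).
\]
This is the Sawada--Kotera operator (\ref{gks}) at $u_0=0$.

Let $r=2$ and $\eps=1$, so that $c=6$. The $t_3$-flow of this reduction is the Ramani
equation \cite{DM}, with bilinear form
$(D_x^6-5D_x^3D_{t_3}-5D_{t_3}^2)\tau\cdot\tau=0$. Writing $B=a_nE+b_nE^2$, we have
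\begin{align*}
F&=b_nE^3+(a_n-b_n)E^2+(6-a_n)E,\\
G&=(a_{n-1}-6)+(b_{n-2}-a_{n-1})E^{-1}-b_{n-2}E^{-2}.
\end{align*}
Then (\ref{flow}) and (\ref{first}) define a local two-component lattice $K_1$. The
substitution (\ref{sub}) is
\[
a_n=-4+\big(-\tfrac13h^2u_1+\tfrac23h^4u_0\big)(x+h/2),\qquad
b_n=1+\big(\tfrac13h^2u_1-\tfrac16h^4u_0\big)(x+h).
\]
Here $\pi_1=\frac1{10}z^3-\frac9{20}z^2+\frac{153}{200}z+\text{const}$, so
$\chi_1(e^\theta)=\frac{33}{100}\theta-\frac9{200}\theta^3+O(\theta^5)$. Consequently
\[
K_1=\tfrac{33}{100}\,h\,u_x-\tfrac9{200}\,h^3u_{t_3}+O(h^5).
\]
In a moving frame the first lattice flow is therefore a second-order
discretization of the Ramani equation. Its hereditary operator $36h^{-10}(R-2)$
tends to the Ramani recursion operator.

\section{Discussions and Conclusion}

We have discretized recursion operators by the following route:
\[
\cR\ \longrightarrow\ L-\lambda\ \longrightarrow\ F+\mu G\ \longrightarrow\ R_h .
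\]
Once (H1) and (H2) are checked for a pencil, the hereditary property, the strong
symmetry and the commutativity of the flows follow from one commutator identity.
The limit of the operator follows from the limit of the pencil. This settles the
question of \cite{HYZ} and covers the three further hierarchies named there,
together with all odd reductions of BKP and CKP.

Some questions remain. The limits proved here are expansions in $h$. For the local
flows they are ordinary Taylor expansions, valid for smooth fields. For the
nonlocal operator $R_h$ they are formal, as in \cite{HYZ}, and we make no claim
about the convergence of solutions. We have also not found unified bilinear forms
or Hamiltonian structures for the lattices (\ref{flow}). The Hamiltonian operators
obtained for related scalar lattices in \cite{CMW2,PW} suggest that the latter will
be rational.

\begin{thebibliography}{99}
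\bibitem{Fu} Fuchssteiner B, Application of hereditary symmetries to nonlinear
evolution equations, {\it Nonlinear Anal.} {\bf 3}, 849--862, 1979.
\bibitem{HYZ} Hu X B, Yu G F and Zhang Y N, Integrable discretization of recursion
operators and unified bilinear forms to soliton hierarchies, {\it Open Commun.
Nonlinear Math. Phys.}, Special Issue 1, 2024; arXiv:1703.01723.
\bibitem{MRT} Merola I, Ragnisco O and Tu G Z, A novel hierarchy of integrable
lattices, {\it Inverse Probl.} {\bf 10}, 1315--1334, 1994.
\bibitem{CDZ} Chen K, Deng X and Zhang D J, On a second discretization of the ZS-AKNS
spectral problem: revisit, arXiv:1611.04719.
\bibitem{Fr} Frenkel E, Deformations of the KdV hierarchy and related soliton
equations, {\it Int. Math. Res. Not.}, no.~2, 55--76, 1996.
\bibitem{BCRR} Brini A, Carlet G, Romano S and Rossi P, Rational reductions of the
2D-Toda hierarchy and mirror symmetry, {\it J. Eur. Math. Soc.} {\bf 19}, 835--880, 2017.
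\bibitem{QZ} Qu H and Zhao Q, Bihamiltonian structure of the $(n,1)$-type rational
reductions of the 2D-Toda hierarchy, arXiv:2606.23167.
\bibitem{TH} Tsujimoto S and Hirota R, Pfaffian representation of solutions to the
discrete BKP hierarchy in bilinear form, {\it J. Phys. Soc. Jpn.} {\bf 65},
2797--2806, 1996.
\bibitem{AP} Adler V E and Postnikov V V, Differential-difference equations associated
with the fractional Lax operators, arXiv:1107.2305.
\bibitem{Ad} Adler V E, Integrable M\"obius invariant evolutionary lattices of second
order, {\it Funct. Anal. Appl.} {\bf 50}, 2016.
\bibitem{GY} Garifullin R N and Yamilov R I, On the integrability of a lattice equation
with two continuum limits, arXiv:1708.03179.
\bibitem{MNW} Mikhailov A V, Novikov V S and Wang J P, Perturbative symmetry approach
for differential-difference equations, {\it Commun. Math. Phys.} {\bf 393},
1063--1104, 2022.
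\bibitem{CMW} Carpentier S, Mikhailov A V and Wang J P, Rational recursion operators
for integrable differential-difference equations, {\it Commun. Math. Phys.}
{\bf 370}, 807--851, 2019.
\bibitem{PW} Peroni E and Wang J P, Hamiltonian and recursion operators for a discrete
analogue of the Kaup-Kupershmidt equation, arXiv:2306.14869.
\bibitem{Iz} Izosimov A, Pentagram maps and refactorization in Poisson-Lie groups,
arXiv:1803.00726.
\bibitem{KS} Khesin B and Soloviev F, Integrability of higher pentagram maps,
arXiv:1204.0756.
\bibitem{GKS} G\"urses M, Karasu A and Sokolov V V, On construction of recursion
operators from Lax representation, {\it J. Math. Phys.} {\bf 40}, 6473--6490, 1999.
\bibitem{ZC} Zhang D J and Chen S T, Symmetries for the Ablowitz-Ladik hierarchy: I.
Four-potential case, arXiv:1004.0751.
\bibitem{CMW2} Carpentier S, Mikhailov A V and Wang J P, PreHamiltonian and Hamiltonian
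operators for differential-difference equations, {\it Nonlinearity} {\bf 33},
915--941, 2020.
\bibitem{DM} Dimakis A and M\"uller-Hoissen F, BKP and CKP revisited: the odd KP system,
arXiv:0810.0757.
\end{thebibliography}
\end{document}
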